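# Solvability of lossless power flow: sharp constants on trees and conditions for meshed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For radial lossless networks, Simpson-Porco proved existence and uniqueness of a high-voltage solution, and convergence of the fixed-point power flow iteration, when no two load buses are adjacent. For general trees he proved existence only. We show that on every tree the iteration is a contraction at every loading below the true loadability limit, and we find the optimal network-independent rate. We give a closed-form index that determines this limit within a factor 49/20, which is optimal for the index, and finite tests that determine it within any factor greater than 1. For the coupled equations on arbitrary meshed networks, we give a closed-form condition for existence, uniqueness, stability and convergence, and an exact criterion for the existence of a regular solution.

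## 1. Model and notation

We use the model of [1]. The network is connected and lossless, and has both load (PQ) and generator (PV) buses. The load block $B_{LL}$ of the susceptance matrix is negative definite, $\sum_iP_i=0$, and $q:=-Q_L\ge0$.

Let $V^*$ consist of the open-circuit load voltages and the generator set-points. Put $v_i=V_i/V_i^*$, and put $D_{ij}=V_i^*V_j^*B_{ij}>0$ on lines. Since $(BV^*)_i=0$ at loads, the power flow equations are

$$P_i=\sum_{j\sim i}D_{ij}v_iv_j\sin(\theta_i-\theta_j)\qquad\text{at all buses},\tag{1}$$

$$q_i+\sum_{j\sim i}D_{ij}\big(v_i^2-v_iv_j\cos(\theta_i-\theta_j)\big)=0\qquad\text{at loads}.\tag{2}$$

Voltage vectors are positive, indexed by loads, and extended by 1 to generators. Voltage increments are extended by 0. Inequalities, including strict ones, and scalar functions act componentwise.

Let $A$ be the incidence matrix and $D=\operatorname{diag}(D_e)$. For a line $e=(i,j)$ write
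$$\eta_e=\theta_i-\theta_j,\qquad h_e(v)=v_iv_j,\qquad s_e=h_e(v)\sin\eta_e .$$
Then (1) reads $ADs=P$. On a tree this determines $s$.

Solutions are identified modulo a common phase shift and multiples of $2\pi$. A solution is **acute** if it can be represented by real phases with $|\eta|\le\pi/2$. On a meshed network this includes zero winding around every cycle. A solution is **stable** if the Hessian of the energy
$$E(v,\theta)=\sum_{e=(i,j)}D_e\Big(\tfrac12(v_i^2+v_j^2)-v_iv_j\cos\eta_e\Big)+\sum_iq_i\log v_i-P^{\mathsf T}\theta$$
is positive definite there, modulo the phase shift.

Let $L$ be the load block of $ADA^{\mathsf T}$, so that $L=-4\mathsf S$ in the notation of [1]. Put $G=L^{-1}$ and $\|\xi\|_L^2=\xi^{\mathsf T}L\xi$. The matrix $G$ is block diagonal, with one entrywise positive block for each connected component of the subgraph of loads.

On any network, take any pair $z=(s,q)$ with $q\ge0$. On $\Omega_z=\{v>0:|s|\le h(v)\}$ define
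$$f_z(v)=\mathbf 1-G\phi(v;z),\qquad \phi_i(v;z)=\frac{q_i}{v_i}+\sum_{j\sim i}D_{ij}\Big(v_j-\sqrt{v_j^2-s_{ij}^2/v_i^2}\Big).\tag{3}$$
On a tree, $f_z$ is the fixed-point power flow (FPPF) map of [1]. A **certificate** for $z$ is a vector $x>0$ with $|s|<h(x)$ and $f_z(x)>x$.

Let $\mathcal F$ be the set of $z$ for which $f_z$ has a fixed point, and put
$$\mu(z)=\inf\{m>0:z/m\in\mathcal F\}.$$
On a tree, $1/\mu$ is the true loadability limit. By Lemma 6 below, equations (1)–(2) with injections $\lambda(P,Q)$ are solvable when $\lambda\mu<1$ and have no solution of any kind when $\lambda\mu>1$.

## 2. Previously known results

Put $\sigma_i=\sum_{j\sim i}D_{ij}s_{ij}^2$, and let $\sigma^{\ell\ell}$ be the same sum over load–load lines only. Let $\Gamma_{\ell\ell},\Gamma_{g\ell},\Gamma_{gg}$ be the maxima of $|s_e|$ over the three types of line. Put $\Delta=4\|G(q+4\sigma^{\ell\ell})\|_\infty$.

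Theorem 5.2 of Simpson-Porco [1] states that on a tree the conditions
$$\Delta+4\Gamma_{g\ell}^2<1,\qquad\Gamma_{\ell\ell}<\tfrac14,\qquad\Gamma_{gg}<1\tag{4}$$
give a solution with $v\ge t_+\mathbf 1$, where
$$t_\pm=\sqrt{\tfrac12\Big(1-\tfrac\Delta2\pm\sqrt{1-\Delta-4\Gamma_{g\ell}^2}\Big)}.$$
Theorem 5.1 of [1] gives a bus-by-bus version, with uniqueness and contraction, when there are no load–load lines. The first two open problems in [1] ask for nonconservative contraction conditions on general trees and for an analysis of the meshed FPPF.

The strongest related results known to us are the following.

- **Trees.** Dvijotham, Mallada and Simpson-Porco [2] treat one slack bus, load buses, and a uniform $R/X$ ratio. They characterize solvability by a convex program and by the convergence of a different monotone iteration. They give no rate or closed-form test, and leave meshed networks open. Chen and Simpson-Porco [3] prove convergence of an extended FPPF for two buses.
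- **Fixed generator phases.** Cui and Sun [4] give explicit sufficient conditions on lossy meshed networks. Their generators have prescribed phases and so are not PV buses.
- **Coupled meshed equations.** Existence regions are constructed in [5, 6]. Dvijotham, Low and Chertkov [7] find a domain on which the energy is convex. Its interior contains at most one solution, which convex minimization finds if it exists.
- **Decoupled equations.** For reactive power, $4\|Gq\|_\infty<1$ is sufficient [8], and [9] gives an exact characterization. For active power with given voltages, see [10–13]. Bačić et al. [14] allow voltages in given intervals, but assume the lower voltage bounds and do not solve (2).

## 3. New results

### Radial networks

Theorems 1 and 2 hold for every $z$ on every network. On trees they are direct statements about (1)–(2). Define
$$\nu(z)=\max\Big\{\|s\|_\infty,\ \max_i\Big[(Gq)_i+\sqrt{(Gq)_i^2+(G\sigma)_i}\Big]\Big\},\qquad\rho(m)=\frac{1-\sqrt{1-m}}{1+\sqrt{1-m}}.$$

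**Theorem 1 (two-sided closed-form condition).**
$$\nu(z)\le\mu(z)\le\tfrac{49}{20}\,\nu(z),$$
and both constants are attained on trees. If $\nu(z)<20/49$, then $\frac57\mathbf 1$ is a certificate. In particular, a radial network has no solution if $\nu>1$, and has exactly one acute solution with $v\ge\frac57\mathbf 1$ if $\nu<20/49$.

**Theorem 2 (contraction up to the loadability limit).** Suppose $\mu=\mu(z)<1$.

(a) The map $f_z$ has a greatest fixed point $v^+=v^+(z)$. It satisfies $\sqrt{1-\mu}\,\mathbf 1\le v^+\le\mathbf 1$ and $|s|\le\mu\,h(v^+)$.

(b) The set $\{v\ge v^+\}$ is invariant, and $f_z$ is a contraction on it with rate $\rho(\mu)$ in $\|\cdot\|_L$. The iterates from $v^0=\mathbf 1$ satisfy
$$0\le v^k-v^+\le\frac{\mu}{1-\mu}\,\rho(\mu)^k\,v^+.$$
For every $\mu\in(0,1)$ the rate $\rho(\mu)$ is best possible.

(c) The iteration converges to $v^+$ from every $v^0>\sqrt\mu\,v^+$. Hence every other fixed point has $v_i\le\sqrt\mu\,v_i^+$ at some load.

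(d) On a tree, $v^+$ gives a stable acute solution whose voltages dominate those of every other solution.

This settles the first open problem of [1], since there is no solution when $\mu>1$.

**Corollary 3 (explicit tests on any tree).**

(a) If $z$ has a certificate $x$, then $\mu(z)<1$, exactly one acute solution has $v\ge x$, and the FPPF converges to it from every $v^0\ge x$.

(b) Under (4), $t\mathbf 1$ is a certificate whenever $\max\{t_-,\frac12\}<t<t_+$. Hence the solution in [1, Theorem 5.2] is the only acute solution with $\min_iv_i>\max\{t_-,\frac12\}$, and Theorem 2 applies to it. The hypotheses of [1, Theorem 5.1] also yield a certificate.

(c) Let $0<\varepsilon<1$, and take an integer $k>\sqrt{2/\varepsilon}\,\log(1/\varepsilon)$. Compute $y^0=\mathbf 1$ and $y^{j+1}=f_{(1+\varepsilon)^2z}(y^j)$. Accept if $y^{k+1}$ is defined and $\|y^k-y^{k+1}\|_\infty<\varepsilon$. Then
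$$\mu(z)\le(1+\varepsilon)^{-3}\ \Longrightarrow\ \text{accept}\ \Longrightarrow\ \mu(z)<1 .$$

The number of steps in (c) does not depend on the network, and each step takes linearly many arithmetic operations.

Neither of the conditions (4) and $\nu<20/49$ contains the other. Both imply the one-parameter test "$t\mathbf 1$ is a certificate for some $t$". For comparison, when $q=0$ and only load–load lines carry power, (4) is exactly $\nu<1/4$.

### Meshed networks

Give edge vectors the inner product $\langle a,c\rangle=\sum_eD_ea_ec_e$, with norm $\|\cdot\|_D$. Put
$$s^{\rm dc}=A^{\mathsf T}(ADA^{\mathsf T})^\dagger P,\qquad\Pi=I-A^{\mathsf T}(ADA^{\mathsf T})^\dagger AD,\qquad\omega_e=\sqrt{\Pi_{ee}/D_e}.$$
Here $s^{\rm dc}$ is the normalized DC power flow. The matrix $\Pi$ is the orthogonal projection onto $\mathcal C=\ker(AD)$, and $\ker\Pi=\operatorname{ran}A^{\mathsf T}$. For $0<\kappa<1$ define
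$$b(\kappa)=\min\Big\{|s^{\rm dc}|+\frac{\kappa}{\sqrt{1-\kappa^2}}\|s^{\rm dc}\|_D\,\omega,\ \ (I-\kappa|\Pi|)^{-1}|s^{\rm dc}|\Big\}.$$
The second entry is omitted unless $\kappa|\Pi|$ has spectral radius below 1.

The **meshed FPPF map** is $F(v)=f_{(s(v),q)}(v)$, where $s(v)$ is the flow of the acute solution of (1) at voltages $v$. Thus the cycle constraints are solved exactly at each step.

**Theorem 4 (explicit condition on any network).** Let $b=b(\kappa)$. Suppose $(b,q)$ has a certificate $x$ such that
$$\arcsin\frac{b_e}{h_e(x)}\le\frac{1+\kappa}{1-\kappa}\,b_e\qquad\text{for every line $e$ lying on a cycle}.\tag{5}$$
Then (1)–(2) have exactly one acute solution with $v\ge x$. It is stable and satisfies $|s|\le b$. The map $F$ is a contraction of the box $[v^+(b,q),\mathbf 1]$ into itself, with rate $\rho(\mu(b,q))$ in $\|\cdot\|_L$, and its fixed point gives this solution.

The hypotheses hold with $\kappa=\frac25$ and $x=\frac57\mathbf 1$ whenever
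$$\nu\big(b(\tfrac25),q\big)<\tfrac{20}{49}.\tag{6}$$

On a tree $b=|s|$ and (5) is vacuous, so Theorem 4 covers all instances certified by either theorem of [1]. For $P=0$ and $x=\frac12\mathbf 1$, its hypothesis is the condition of [8].

Call an acute solution **regular** if $\mu(s,q)<1$ and $v=v^+(s,q)$. Lemma 8 gives an equivalent matrix condition. When $\mu(s,q)<1$, put $\eta(s)=\arcsin\big(s/h(v^+(s,q))\big)$.

**Theorem 5 (exact criterion on any network).** A regular solution exists if and only if there is a vector $s^0$ with $ADs^0=P$ and $\mu(s^0,q)<1$ for which $g=\Pi\eta(s^0)$ satisfies
$$\mu\Big(\big|s^0-\tfrac12g\big|+\tfrac12\|g\|_D\,\omega,\ q\Big)<1.\tag{7}$$
The regular solution is unique, and its flow satisfies $\|s-s^0+\frac12g\|_D\le\frac12\|g\|_D$.

One may try $s^0=s^{\rm dc}$ and bound $\mu$ by Theorem 1. If load buses are absent, then $\mu=\|s\|_\infty$ and (7) is the criterion of Bačić et al. [13]. Theorem 5 extends that criterion to the coupled equations with the same constants. The uniqueness assertion also follows from [7].

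**Scope.** We keep the assumptions of [1] that lines are lossless and $q\ge0$. On meshed networks, (6) is only sufficient, and we make no claim about solutions with nonzero winding.

## 4. Order and convexity

Write $1-\sqrt{1-y}=\sum_{k\ge1}c_ky^k$ on $[0,1]$, where all $c_k>0$. On $\Omega_z$ this gives
$$\phi_i(v;z)=q_iv_i^{-1}+\sum_{j\sim i}\sum_{k\ge1}c_kD_{ij}\,s_{ij}^{2k}\,v_i^{-2k}v_j^{-(2k-1)}.\tag{8}$$
**Each term has some degree $d\ge1$ in $z$ and contains exactly $2d-1$ reciprocal voltage factors.** Generator voltages, which equal 1, are counted among these factors.

The set $\Omega_z$ is convex and closed upwards. By (8), $f_z$ is nondecreasing and concave in $v$, nonincreasing in $(|s|,q)$, and at most $\mathbf 1$.

If $y\in\Omega_z$ and $0<\lambda<1$, then $\sqrt\lambda\,y\in\Omega_{\lambda z}$. Counting degrees gives $\phi(\sqrt\lambda\,y;\lambda z)\le\sqrt\lambda\,\phi(y;z)$, and therefore
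$$f_{\lambda z}(\sqrt\lambda\,y)-\sqrt\lambda\,y\ \ge\ (1-\sqrt\lambda)\mathbf 1+\sqrt\lambda\,\big(f_z(y)-y\big).\tag{9}$$

We also use the residual $R(v;z)=L(v-\mathbf 1)+\phi(v;z)$. It satisfies $v-f_z(v)=GR$ and
$$v_iR_i=q_i+\sum_{j\sim i}D_{ij}\Big(v_i^2-\sqrt{v_i^2v_j^2-s_{ij}^2}\Big).\tag{10}$$

Parts (a), (b) and (d) of the next lemma adapt arguments of [2]. Part (c) is the classical uniqueness argument for concave operators [15].

**Lemma 6.**

(a) Every solution of (1)–(2) with flow $s$ satisfies $f_z(v)\ge v$, with equality if it is acute. On a tree, every fixed point gives exactly one acute solution.

(b) If $x\in\Omega_z$ and $f_z(x)\ge x$, then the iterates from $\mathbf 1$ decrease to a greatest fixed point $v^+\ge x$.

(c) If $x\in\Omega_z$ and $f_z(x)>x$, then $v^+$ is the only fixed point above $x$, and it attracts every $v^0\ge x$.

(d) The set $\mathcal F$ is convex, and $(v^+)^2$ is concave on it. The function $\mu$ is finite, convex, positively homogeneous and nondecreasing in $(|s|,q)$. If $z$ has a certificate, then $\mu(z)<1$.

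*Proof.* (a) We have $h_e\cos\eta_e\le\sqrt{h_e^2-s_e^2}$, with equality in the acute case. So (2) and (10) give $R\le0$, with equality in the acute case. On a tree, $\arcsin(s/h(v))=A^{\mathsf T}\theta$ always determines $\theta$ up to a shift.

(b) We have $x\le f_z(x)\le\mathbf 1$. By monotonicity the iterates from $\mathbf 1$ decrease and stay above $x$. Their limit is a fixed point and does not depend on $x$.

(c) Let $v\ge x$ be a fixed point. Let $\tau\in[0,1]$ be maximal with $v\ge x_\tau:=(1-\tau)x+\tau v^+$. If $\tau<1$, then
$$v\ge f_z(x_\tau)\ge(1-\tau)f_z(x)+\tau v^+>x_\tau,$$
which contradicts maximality. So $v=v^+$. The iterates from $x$ increase to a fixed point, hence to $v^+$. If $v^0\ge x$, then $x\le f_z(v^0)\le\mathbf 1$, and convergence follows by comparison.

(d) The function $\sqrt{w_iw_j-s^2}$ is jointly concave on the cone $\{w_i,w_j\ge0,\ w_iw_j\ge s^2\}$. Hence (10) is jointly convex in $(v^2,z)$.

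Let $v,v'$ be fixed points for $z,z'$. Then $x=\sqrt{\tau v^2+(1-\tau)v'^2}$ has $R\le0$ for $\tau z+(1-\tau)z'$. Part (b) now gives the first sentence.

For all small $z$, the vector $\frac12\mathbf 1$ is a certificate, so $\mu$ is finite. It is convex and homogeneous as the gauge of a convex set, and it is monotone by (b). Finally, a certificate for $z$ remains one for $\lambda z$ with some $\lambda>1$. ∎

## 5. Proof of Theorem 1

**Lower bound.** Let $v$ be a fixed point of $f_z$, and put $w=v^2\le\mathbf 1$. The AM–GM inequality gives
$$\sqrt{w_iw_j-s_{ij}^2}=\sqrt{w_i\,(w_j-s_{ij}^2/w_i)}\le\tfrac12(w_i+w_j-s_{ij}^2).$$
By (10), $2q+\sigma\le L(\mathbf 1-w)$, so $2Gq+G\sigma\le\mathbf 1$. Also $|s|\le h(v)\le\mathbf 1$. These two inequalities say that $\nu(z)\le1$. Homogeneity gives $\nu\le\mu$.

**Upper bound.** Put $\lambda=20/49$ and $t=5/7$, and suppose $\nu(z)<\lambda$. Then $\|s\|_\infty<\lambda<t^2$ and
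$$2Gq/\lambda+G\sigma/\lambda^2<\mathbf 1.$$
The function $y\mapsto t-\sqrt{t^2-y/t^2}$ is convex, vanishes at $0$, and equals $2/7$ at $y=\lambda^2$. So at $v=t\mathbf 1$ a load–load line contributes at most $\frac27D_{ij}s_{ij}^2/\lambda^2$ to $\phi_i$. The same bound holds for a generator–load line, because the summand in (3) is nonincreasing in $v_j$. Since $1/t=\frac27\cdot\frac2\lambda$, we get
$$G\phi(t\mathbf 1;z)\le\tfrac27\big(2Gq/\lambda+G\sigma/\lambda^2\big)<(1-t)\mathbf 1.$$
Thus $t\mathbf 1$ is a certificate and $\mu(z)<1$. Homogeneity gives $\mu\le\frac{49}{20}\nu$. The statements about solutions follow from Lemma 6.

**Sharpness.** If $q=0$ and only a generator–generator line carries power, then $\mu=\nu$.

For the other constant, take the path generator–load–load–generator with
$$D=(1,\tfrac9{20},1),\qquad s=(0,1,0),\qquad q=(\tfrac{11}{40},\tfrac{11}{40}).$$
Here $G\mathbf 1=\mathbf 1$ and $\nu=1$. If $\lambda z\in\mathcal F$, then by symmetry its greatest fixed point is $(t,t)$, where $t$ is a zero of
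$$H_\lambda(t)=1-t-\frac{11\lambda}{40t}-\frac9{20}\Big(t-\sqrt{t^2-\lambda^2/t^2}\Big).$$
This function is concave in $t$ and strictly decreasing in $\lambda$. At $\lambda=20/49$,
$$H_\lambda(\tfrac57)=\tfrac27\big(1-\tfrac{11}{20}-\tfrac9{20}\big)=0,\qquad H_\lambda'(\tfrac57)=-1+\tfrac{11}{50}+\tfrac{39}{50}=0.$$
So there is no zero for any larger $\lambda$, and $\mu=49/20$. ∎

*Remark.* A footnote in [1] conjectures that the first condition in (4) implies the second. This is false. On the same path take $D=(1,\frac1{100},1)$, $s=(0,2,0)$ and $q=0$. Then $\Delta+4\Gamma_{g\ell}^2=0.64$, but $\Gamma_{\ell\ell}=2$ and there is no solution.

## 6. The sharp spectral bound

Where $|s|<h(v)$, put $K(v;z)=-\partial\phi/\partial v$, so that $f_z'=GK$ and $\partial R/\partial v=L-K$. With $\eta=\arcsin(s/h(v))$, the entries for loads $i$ and adjacent loads $i\sim j$ are
$$K_{ii}=\frac{q_i}{v_i^2}+\sum_{j\sim i}D_{ij}\frac{v_j}{v_i}\sin\eta_{ij}\tan\eta_{ij},\qquad K_{ij}=D_{ij}(\sec\eta_{ij}-1).\tag{11}$$
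All other entries vanish, so $K$ is symmetric and nonnegative. By (8), its entries are nonincreasing in $v$ and nondecreasing in $|s|$.

**Lemma 7.** Let $\mu(z)<m<1$. Put $v=v^+(z)$, $u=v^+(z/m)$, $y=v-u$ and $K=K(v;z)$. Then
$$y\ge\frac{1-m}{m}(\mathbf 1-v),\qquad Ky\le\rho(m)\,Ly.\tag{12}$$
Consequently, for every vector $\xi$,
$$|\xi|^{\mathsf T}K|\xi|\le\rho(\mu(z))\;\xi^{\mathsf T}L\xi.\tag{13}$$

*Proof.* Since $f_z(u)\ge u$, we have $u\le v$. Thus $|s|\le m\,h(u)<h(v)$, and $K$ is defined. The two fixed-point equations give
$$Ly=\phi(u;z/m)-\phi(v;z).$$
By (8), $\phi(u;z/m)\ge\phi(v;z)/m$. Applying $G$ proves the first inequality in (12).

*A scalar inequality.* Put $\zeta=1/\rho(m)>1$, so that $1/m=(1+\zeta)^2/(4\zeta)$. We claim that for integers $d\ge1$, $N=2d-1$, and $0<\gamma\le1$,
$$\gamma^N\big(1+N\zeta(1-\gamma)\big)\le m^{-d}.\tag{14}$$
Apply AM–GM to $N$ copies of $\zeta\gamma$ and one copy of $1+N\zeta(1-\gamma)$. This bounds the left side of (14) by
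$$\zeta^{-N}\Big(\frac{1+N\zeta}{N+1}\Big)^{N+1}=\exp\Big(2d\,\Phi\big(\tfrac N{N+1}\big)\Big),\qquad\Phi(\alpha):=\log(1-\alpha+\alpha\zeta)-\alpha\log\zeta.$$
The function $\Phi$ is concave, and
$$\Phi'(\tfrac12)=\frac{2(\zeta-1)}{\zeta+1}-\log\zeta\le0.$$
Since $\frac N{N+1}\ge\frac12$, it follows that $\Phi(\frac N{N+1})\le\Phi(\frac12)=-\frac12\log m$. This proves (14).

*Termwise comparison.* Let $T$ be a term of (8) of degree $d$. Let $\gamma$ be the arithmetic mean of the ratios $u_l/v_l$ over its $N$ voltage factors. Differentiation and AM–GM give
$$-\nabla_vT(v;z)\cdot y=N(1-\gamma)\,T(v;z),\qquad T(u;z/m)\ge m^{-d}\gamma^{-N}\,T(v;z).$$
By (14),
$$T(u;z/m)-T(v;z)\ge-\zeta\,\nabla_vT(v;z)\cdot y.$$
The series (8) may be differentiated termwise at $v$, since $|s|<h(v)$. Summing gives $Ly\ge\zeta Ky$, which completes (12).

*The quadratic form.* The matrix $M=\rho(m)L-K$ is symmetric, has nonpositive off-diagonal entries, and satisfies $My\ge0$. Consider one component of the subgraph of loads.

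If $\phi(v;z)$ vanishes on this component, then so does $K$, and the corresponding block of $M$ is positive definite. Otherwise $\mathbf 1-v=G\phi>0$ there, so $y>0$ there. On that block,
$$\xi^{\mathsf T}M\xi=\sum_i\frac{(My)_i}{y_i}\xi_i^2-\sum_{i<j}M_{ij}y_iy_j\Big(\frac{\xi_i}{y_i}-\frac{\xi_j}{y_j}\Big)^2\ge0.$$
Hence $|\xi|^{\mathsf T}K|\xi|\le\rho(m)|\xi|^{\mathsf T}L|\xi|\le\rho(m)\,\xi^{\mathsf T}L\xi$. Let $m\downarrow\mu(z)$. ∎

Next we relate $K$ to the energy by completing a square, as in [7]. Consider a point with $|\eta|<\pi/2$ and flow $s$, and a direction $(\xi,\vartheta)$. Put $\beta=A^{\mathsf T}\vartheta$ and $a_e=\xi_i/v_i+\xi_j/v_j$. Direct differentiation and (11) give
$$\begin{aligned}E''(\xi,\vartheta)&=\sum_eD_e\big(\xi_i^2+\xi_j^2-2\xi_i\xi_j\cos\eta_e+2h_ea_e\beta_e\sin\eta_e+h_e\beta_e^2\cos\eta_e\big)-\sum_i\frac{q_i\xi_i^2}{v_i^2}\\&=\xi^{\mathsf T}(L-K)\xi+\sum_eD_eh_e\cos\eta_e\,(\beta_e+a_e\tan\eta_e)^2.\end{aligned}\tag{15}$$

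**Lemma 8.** An acute solution is regular if and only if $|\eta|<\pi/2$ and $L-K\succ0$. Regular solutions are stable.

At a solution, $L-K$ is the matrix that defines the convexity domain in [7].

*Proof.* At a regular solution, Lemma 7 gives $|s|<h(v)$ and $L-K\succ0$. Stability then follows from (15).

Conversely, suppose $|\eta|<\pi/2$ and $L-K\succ0$. This matrix has nonpositive off-diagonal entries, so $y=(L-K)^{-1}\mathbf 1>0$. For small $\delta>0$,
$$R(v-\delta y;z)=-\delta\mathbf 1+o(\delta)<0.$$
So $v-\delta y$ is a certificate below $v$, and Lemma 6(c),(d) gives regularity. ∎

### Proof of Theorem 2

Take $m,u,y$ as in Lemma 7.

(a) Concavity of $(v^+)^2$ between $0$ and $z/m$ gives $(v^+)^2\ge(1-m)\mathbf 1+mu^2$. Also $|s|\le m\,h(v^+)$. Let $m\downarrow\mu$.

(b) Invariance follows from monotonicity. For $v\ge v^+$ we have $0\le K(v;z)\le K(v^+;z)$ entrywise. The Jacobian $GK(v;z)$ is self-adjoint in the $L$ inner product, so (13) bounds its norm by $\rho(\mu)$. The set is convex, so $f_z$ is a contraction on it.

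Concavity gives $v^{k+1}-v^+\le GK(v^+;z)(v^k-v^+)$. By (12) and induction,
$$0\le v^k-v^+\le\frac m{1-m}\rho(m)^k\,y.$$
Use $y\le v^+$ and let $m\downarrow\mu$.

For sharpness take two buses with $P=0$. Then $f_z(v)=1-\mu/(4v)$ and $v^+=\frac12(1+\sqrt{1-\mu})$, so $f_z'(v^+)=\rho(\mu)$.

(c) Apply (9) to $z/m$ and $u$, with $\lambda=m$. This gives $f_z(\sqrt m\,u)>\sqrt m\,u$. If $v^0>\sqrt\mu\,v^+$, then $v^0\ge\sqrt m\,v^+\ge\sqrt m\,u$ for $m$ close to $\mu$. Apply Lemma 6(c).

(d) This follows from Lemma 6(a),(b) and Lemma 8. ∎

### Proof of Corollary 3

(a) This is contained in Lemma 6.

(b) The condition $t_-<t<t_+$ is equivalent to $(t^2+\Delta/4)^2<t^2-\Gamma_{g\ell}^2$. In particular $\Gamma_{g\ell}<t$. Also $\Gamma_{\ell\ell}<\frac14<t^2$ and $\Gamma_{gg}<1$, so $|s|<h(t\mathbf 1)$.

On a load–load line, $t-\sqrt{t^2-s_e^2/t^2}\le s_e^2/t^3\le4s_e^2/t$. The entry $(L\mathbf 1)_i$ is the sum of $D_{ij}$ over the generator neighbours of $i$. Hence, as in [1],
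$$G\phi(t\mathbf 1;z)\le\Big(\frac\Delta{4t}+1-\sqrt{1-\Gamma_{g\ell}^2/t^2}\Big)\mathbf 1<(1-t)\mathbf 1.$$
Without load–load lines, $G$ is diagonal and the same calculation applies bus by bus.

(c) Put $z'=(1+\varepsilon)^2z$. If the test accepts, then $f_{z'}(y^k)-y^k\ge-\delta\mathbf 1$ for some $\delta\in(0,\varepsilon)$. By (9) with $\lambda=(1+\delta)^{-2}$ and Lemma 6(b), we have $\lambda z'\in\mathcal F$. So $\mu(z)\le(1+\delta)^2/(1+\varepsilon)^2<1$.

Now suppose $\mu(z)\le(1+\varepsilon)^{-3}$, so that $\mu':=\mu(z')\le1/(1+\varepsilon)$. Then $\mu'/(1-\mu')\le1/\varepsilon$ and $\rho(\mu')\le e^{-2\sqrt{1-\mu'}}\le e^{-\sqrt{2\varepsilon}}$. Theorem 2(b) gives
$$0\le y^k-y^{k+1}\le\varepsilon^{-1}e^{-k\sqrt{2\varepsilon}}\,\mathbf 1<\varepsilon\mathbf 1.\qquad∎$$

## 7. Proof of Theorem 4

**Step 1: the active equations.** We show that for every $v\in[x,\mathbf 1]$, equation (1) has a unique acute solution, and that it satisfies $|s|\le b$. The projection argument follows ideas in [10], and a related use of Brouwer's theorem appears in [14].

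Put $\bar r=(1+\kappa)/(1-\kappa)$. For an edge vector $r$ with entries in $[1,\bar r]$, let $s$ be the unique vector with $ADs=P$ and $rs\in\operatorname{ran}A^{\mathsf T}$. Here $rs$ is the componentwise product. Thus $Ds$ is the current in the resistor network with conductances $D_e/r_e$, and it depends continuously on $r$.

Since $\Pi s=s-s^{\rm dc}$ and $\Pi(rs)=0$, we have
$$s-s^{\rm dc}=\Pi\big[(\mathbf 1-(1-\kappa)r)\,s\big],\qquad|1-(1-\kappa)r_e|\le\kappa.$$
It follows that
$$|s|\le|s^{\rm dc}|+\kappa|\Pi||s|,\qquad\|s-s^{\rm dc}\|_D^2\le\kappa^2\big(\|s^{\rm dc}\|_D^2+\|s-s^{\rm dc}\|_D^2\big).$$
For $c\in\mathcal C$ and the unit vector $\mathbf e_e$ of a line, $D_ec_e=\langle c,\Pi\mathbf e_e\rangle$. Cauchy–Schwarz therefore gives
$$|c_e|\le\omega_e\|c\|_D.\tag{16}$$
Together these inequalities yield $|s|\le b<h(x)\le h(v)$.

Now define
$$r'_e=\min\Big\{\bar r,\ \frac{\arcsin(s_e/h_e(v))}{s_e}\Big\},$$
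where the quotient means $1/h_e(v)$ if $s_e=0$. The map $r\mapsto r'$ sends the cube of vectors $r$ continuously into itself, so it has a fixed point.

On a line in a cycle with $s_e\ne0$, the quotient is at most $\arcsin(b_e/h_e(x))/b_e$, which is at most $\bar r$ by (5). So at the fixed point, $\eta=\arcsin(s/h(v))$ agrees with $rs$ except possibly on bridges. The unit vector of a bridge lies in $\operatorname{ran}A^{\mathsf T}$. Hence $\eta=A^{\mathsf T}\theta$ for some $\theta$, and this $\theta$ solves (1) with $|\eta|<\pi/2$.

Two acute solutions at the same $v$ satisfy
$$\sum_eD_eh_e(\sin\eta_e-\sin\eta_e')(\eta_e-\eta_e')=0,$$
so they coincide. Normalize $\sum_i\theta_i=0$. The Jacobian of (1) in $\theta$ is a Laplacian with positive weights, so $\theta(v)$ is smooth by the implicit function theorem.

**Step 2: invariance.** Put $\underline v=v^+(b,q)\ge x$. On $[x,\mathbf 1]$ we have
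$$f_{(b,q)}(v)\le F(v)\le\mathbf 1.$$
So $F$ maps $[\underline v,\mathbf 1]$ into itself.

Every acute solution with $v\ge x$ has $v\le\mathbf 1$ and is a fixed point of $F$. By induction it dominates all iterates of $f_{(b,q)}$ from $x$. By Lemma 6(c) it therefore lies in $[\underline v,\mathbf 1]$. Conversely, every fixed point of $F$ gives an acute solution.

**Step 3: contraction.** The map $F$ need not be monotone, so we use the reduced energy $W(v)=E(v,\theta(v))$. Since $\partial_\theta E=0$ at $\theta(v)$, we have $\nabla W(v)=R(v;(s(v),q))$. Hence
$$F'=G(L-\nabla^2W).$$
The matrix $\nabla^2W$ is a Schur complement of the Hessian of $E$, so
$$\xi^{\mathsf T}\nabla^2W\xi=\min_\vartheta E''(\xi,\vartheta).$$

Write $K=K(v;(s(v),q))$. The second line of (15) bounds this minimum below by $\xi^{\mathsf T}(L-K)\xi$. Taking $\vartheta=0$ in the first line bounds it above by
$$\xi^{\mathsf T}L\xi+2\sum_eD_e(1-\cos\eta_e)|\xi_i\xi_j|\le\xi^{\mathsf T}L\xi+|\xi|^{\mathsf T}K|\xi|,$$
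where we used $1-\cos\eta\le\sec\eta-1$.

On $[\underline v,\mathbf 1]$ we have $K\le K(\underline v;(b,q))$ entrywise. So (13) gives
$$\big|\xi^{\mathsf T}(L-\nabla^2W)\xi\big|\le|\xi|^{\mathsf T}K|\xi|\le\rho(\mu(b,q))\,\xi^{\mathsf T}L\xi.$$
Since $F'$ is self-adjoint in the $L$ inner product, $F$ is a contraction with the stated rate.

Banach's theorem and Step 2 give existence and uniqueness. At the solution, $x$ is a certificate for $(s,q)$ because $|s|\le b$. The solution is therefore regular by Lemma 6, and stable by Lemma 8.

**Step 4: condition (6).** By Theorem 1, $x=\frac57\mathbf 1$ is a certificate for $(b,q)$. Moreover $b_e/h_e(x)\le\frac{49}{25}b_e<\frac45$. By convexity and $\arcsin\frac45<\frac{14}{15}$, we have $\arcsin y\le\frac76y$ on $[0,\frac45]$. Since $\frac76\cdot\frac{49}{25}<\frac73=\bar r$, condition (5) holds. ∎

Steps 2 and 3 use only the conclusion of Step 1. Any other bound $b$ with that property can be substituted, for example one obtained from [14].

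*Remark (a cycle correction is unavoidable).* No condition $\nu(s^{\rm dc},q)<c$ with a universal $c>0$ guarantees an acute solution. The following example is in the spirit of the cycle examples in [16].

Take two paths of generators from a common root, with $N$ and $2N$ lines of stiffness 1. Attach one unloaded load bus to the root. Choose injections so that the paths carry flows $\alpha$ and $\alpha/2$ away from the root, where
$$N\big(\arcsin\alpha-2\arcsin(\alpha/2)\big)=\pi.$$
Join the far ends by a line of stiffness $\delta$. Its DC flow is zero, so $\nu(s^{\rm dc},0)=\alpha$, which tends to 0 as $N\to\infty$.

In an acute solution the path flows differ from their DC values by at most $\delta$. For fixed $N$ and small $\delta$, the angle across the new line would then be close to $\pm\pi$, a contradiction.

## 8. Proof of Theorem 5

The set $\mathcal U=\{s:\mu(s,q)<1\}$ is open and convex. On it $(v^+)^2$ is concave, hence continuous. Since $\partial R/\partial v=L-K\succ0$ at $v^+$, the implicit function theorem shows that $v^+$ and $\eta$ are smooth on $\mathcal U$.

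**Strong monotonicity.** Differentiate in a direction $\dot s$. Let $\xi$ be the derivative of $v^+$, and put $a_e=\xi_i/v_i+\xi_j/v_j$. For a line $e$ at load $i$, we have $\partial R_i/\partial s_e=D_e\tan\eta_e/v_i$. Differentiating $R=0$ and pairing with $\xi$ gives
$$\xi^{\mathsf T}(L-K)\xi=-\sum_eD_ea_e\dot s_e\tan\eta_e.$$
Also $\dot\eta_e=\dot s_e/(h_e\cos\eta_e)-a_e\tan\eta_e$. Therefore
$$\langle\dot\eta,\dot s\rangle=\sum_e\frac{D_e\dot s_e^2}{h_e\cos\eta_e}+\xi^{\mathsf T}(L-K)\xi\ge\|\dot s\|_D^2.$$
Integrating along a segment yields
$$\langle\eta(s)-\eta(s'),\,s-s'\rangle\ge\|s-s'\|_D^2\qquad(s,s'\in\mathcal U).\tag{17}$$

**Uniqueness and necessity.** Regular solutions correspond exactly to the vectors $s\in\mathcal U$ with $ADs=P$ and $\Pi\eta(s)=0$. By (17) there is at most one. If one exists, take its flow as $s^0$. Then $g=0$ and (7) holds.

**Sufficiency.** Assume (7). As in [11, 13], consider the ball
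$$\mathcal B=\{c\in\mathcal C:\|c\|_D^2+\langle g,c\rangle\le0\},$$
with centre $-g/2$ and radius $\|g\|_D/2$. By (16), (7) and the monotonicity of $\mu$, we have $s^0+\mathcal B\subset\mathcal U$. The same inclusion holds for a slightly larger concentric closed ball $\mathcal B'\subset\mathcal C$.

Put $X(c)=\Pi\eta(s^0+c)$. By Brouwer's theorem, the map $c\mapsto\operatorname{proj}_{\mathcal B'}(c-X(c))$ has a fixed point $c\in\mathcal B'$. It satisfies
$$\langle X(c),c'-c\rangle\ge0\qquad\text{for all }c'\in\mathcal B'.$$
Taking $c'=0$ and using (17) gives
$$0\ge\langle X(c),c\rangle\ge\|c\|_D^2+\langle g,c\rangle.$$
So $c$ lies in $\mathcal B$, and hence in the interior of $\mathcal B'$ relative to $\mathcal C$. This forces $X(c)=0$. Thus $s=s^0+c$ is the flow of a regular solution, and $c\in\mathcal B$ is the stated error bound. ∎
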